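# A short proof of the Beck–Bulíček–Maringová theorem on Lipschitz minimizers with linear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck, Bulíček and Maringová characterized the radial integrands of linear growth for which the Dirichlet problem has a Lipschitz solution on every regular domain, for all $C^{1,1}$ data. We give a short, self-contained proof. An elementary geometric lemma shows that translates of one radial solution touch the data at every boundary point. The barriers are therefore exact solutions, and no differential inequality has to be checked. The proof uses no regularization and no elliptic regularity theory. It also removes the growth and second-derivative hypotheses on the integrand, and the $C^1$ hypothesis on the domain.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^d$ is bounded and open, and $d\ge2$ (as is implicit in [1]). The function $F\in C^1[0,\infty)$ is strictly convex, with $F'(0)=0$. Then $f(\xi)=F(|\xi|)$ is strictly convex and $C^1$, and $\nabla f(\xi)=F'(|\xi|)\,\xi/|\xi|$ for $\xi\neq0$. We study
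$$
\operatorname{div}\big(\nabla f(\nabla u)\big)=0\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega. \tag{P}
$$
A *solution* is always a Lipschitz function on $\overline\Omega$ that satisfies the equation in the sense of distributions. Lipschitz constants refer to the Euclidean distance.

### Known results

**Theorem A** (Beck–Bulíček–Maringová [1, Theorem 1.1]). *Assume in addition that $F\in C^2(0,\infty)$ and that, for some $C_1,C_2>0$,*
$$
C_1s-C_2\le F(s)\le C_2(1+s)\quad (s>0),\qquad
\frac{F''(s)}{F''(t)}\le C_2\quad \big(s\ge1,\ \tfrac s2\le t\le 2s\big). \tag{1}
$$
*Then the following are equivalent.*

1. *Problem (P) has a unique solution for every $C^1$ domain $\Omega$ with a uniform exterior ball condition and every $\varphi\in C^{1,1}(\overline\Omega)$.*
2. $\int_1^\infty tF''(t)\,dt=\infty$.

The proof in [1] follows Serrin's barrier method [12]. It has four stages.

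- Regularize the equation and invoke $C^{1,\alpha}$ and $W^{2,2}_{\rm loc}$ regularity.
- Differentiate the equation to obtain a maximum principle for $|\nabla u|$.
- Build an auxiliary, less convex integrand, and show that its radial solutions plus affine functions are supersolutions where they are steep. This second-order computation uses the oscillation bound in (1).
- Localize these barriers in boundary charts and pass to the limit.

Bulíček, Maringová, Stroffolini and Verde [5] adapted this scheme to faster growth, assuming $\liminf_{s\to\infty}s^{2-\delta}F''(s)/F'(s)\ge2$ for some $\delta>0$. Their result does not contain Theorem A, since it misses the borderline case $F(s)=s-\log(1+s)$. Bildhauer and Fuchs [2] avoided the oscillation bound for radial data on planar annuli. Their 2026 paper [3] refers to [1] for the general statement, and I know of no other proof of it.

### The result

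Let $\ell=\lim_{s\to\infty}F'(s)\in(0,\infty]$, and let $G:[0,\ell)\to[0,\infty)$ be the inverse of $F'$. It is continuous and increasing, and $G(c)\to\infty$ as $c\uparrow\ell$.

Call $(\Omega,\varphi)$ *admissible*, with constants $r,K>0$, if $\varphi$ is Lipschitz on $\overline\Omega$ and the following holds. For each $z\in\partial\Omega$ there are vectors $n,p$, with $|n|=1$ and $|p|\le K$, such that for all $x\in\overline\Omega$
$$
|x-z-rn|\ge r, \tag{2}
$$
$$
|\varphi(x)-\varphi(z)|\le K\min\{1,|x-z|\},\qquad
|\varphi(x)-\varphi(z)-p\cdot(x-z)|\le K|x-z|^2. \tag{3}
$$
Here (2) is the exterior ball condition, and (3) records the Taylor estimates of a $C^{1,1}$ function.

**Theorem B.** *For every strictly convex $F\in C^1[0,\infty)$ with $F'(0)=0$, the following are equivalent.*

- **(a)** *Problem (P) has a unique solution for every admissible pair $(\Omega,\varphi)$.*
- **(b)** *For every $M>0$, problem (P) has a solution on $\{1<|x|<2\}$ with boundary values $0$ on $|x|=1$ and $M$ on $|x|=2$.*
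- **(c)** $\int_0^\ell G(\sigma)\,d\sigma=\infty$.

**Theorem B implies Theorem A.** The substitution $\sigma=F'(t)$ gives $\int_1^\infty tF''(t)\,dt=\int_{F'(1)}^\ell G(\sigma)\,d\sigma$, so statement 2 is (c).

The pairs in statement 1 are admissible, with $p=\nabla\varphi(z)$. Indeed, any two points $x,z$ of a bounded $C^1$ domain are joined in it by a path of length at most $C|x-z|$. Integrating $\nabla\varphi$ along the path gives (3), which extends to $\overline\Omega$ by continuity. So (a) implies statement 1. Finally, statement 1 implies (b): take $\varphi=M(|x|^2-1)/3$. ∎

### What is new

The new ingredient is Lemma 1 below. In [1, 5], the slope of the data is matched by adding an affine function to a radial one. This destroys the equation, and most of the work goes into recovering a differential inequality. We match the slope by *moving the centre* of the radial solution, which preserves the equation. The resulting barriers are global, and their construction needs only the maximum of a continuous function and the expansion of $|x-y|^2$. None of the four stages above is needed. As a by-product, Theorem B holds without (1) and contains the main theorem of [5].

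The other ingredients are classical.

- Section 4 and the translation argument in Section 5 are the Hilbert–Haar method; see [10, Chapter 1]. We include the proofs.
- Radial solutions have been used as comparison functions before; see [4, 6, 7, 9]. The annulus counterexample goes back to Finn [9] and is also used in [1].
- Lemma 1 is an analogue, with surfaces of revolution in place of planes, of Miranda's theorem [11] that smooth data on uniformly convex domains satisfy the bounded slope condition. Its first step, touching a continuous function by a parabola, is familiar from viscosity solutions [8].

## 2. Radial solutions

For $0<c<\ell$ put
$$
w_c(s)=\int_1^s G(c\,\tau^{1-d})\,d\tau\qquad(s\ge1).
$$
This function is strictly increasing and $G(c)$-Lipschitz, with $w_c(1)=0$ and $w_c'(1)=G(c)$.

If $v(x)=w_c(|x-y|)+\text{const}$, then $\nabla f(\nabla v)=c\,(x-y)/|x-y|^d$, which is divergence free. So **$v$ is a $G(c)$-Lipschitz solution in every $\Omega$ disjoint from the open ball $B_1(y)$.**

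Let $H=\sup_{0<c<\ell}w_c(2)$. Then
$$
H=\infty\iff\text{(c)}. \tag{4}
$$
If $\ell=\infty$, both sides hold, because $w_c(2)\ge G(2^{1-d}c)\to\infty$ as $c\to\infty$. If $\ell<\infty$, monotone convergence gives $H=\int_1^2G(\ell\tau^{1-d})\,d\tau$. Then (4) follows because $\tau\mapsto\ell\tau^{1-d}$ is a diffeomorphism of $[1,2]$ onto $[2^{1-d}\ell,\ell]$.

## 3. The touching lemma

Any sufficiently tall radial graph can be translated so that it lies above the data and touches them at a prescribed boundary point. The equation plays no role here.

**Lemma 1.** *Let $(\Omega,\varphi)$ be admissible with constants $r=6$ and $K$. Let $w:[1,\infty)\to\mathbb R$ be continuous and strictly increasing, with $w(1)=0$ and $w(2)\ge42K$. Then for each $z\in\partial\Omega$ there is $y\in\mathbb R^d$ such that, for all $x\in\overline\Omega$,*
$$
|x-y|\ge1\qquad\text{and}\qquad \varphi(x)-\varphi(z)\le w(|x-y|)-w(|z-y|).
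$$

*Proof.* We may assume $z=0$ and $\varphi(0)=0$. Take $n,p$ as in (2) and (3). Let $R:[0,42K]\to[1,2]$ be the restriction of $w^{-1}$.

*Choice of the height.* Let $t_0$ maximize
$$
R(t)^2-\Big(\frac{t-21K}{10K}\Big)^2\qquad\text{over } t\in[0,42K].
$$
The value at $t=21K$ is positive and $R^2\le4$, so $|t_0-21K|\le20K$. Hence $t_0+h\in[0,42K]$ whenever $|h|\le K$, and maximality gives
$$
R(t_0+h)^2\le R(t_0)^2+2\alpha h+\frac{h^2}{100K^2},
\qquad\text{where }\ \alpha=\frac{t_0-21K}{100K^2},\quad |\alpha|K\le\frac15 .
$$
For $x\in\overline\Omega$ we may take $h=\varphi(x)$, by (3). Using (3) again, and $\frac25+\frac1{100}<\frac12$, we obtain
$$
R\big(t_0+\varphi(x)\big)^2\le R(t_0)^2+2\alpha\,p\cdot x+\tfrac12|x|^2. \tag{5}
$$

*Choice of the centre.* Put $y=\mu n-\alpha p$. Since $|\alpha p|\le\frac15$, we have $|y|<1$ for $\mu=0$ and $|y|>2$ for $\mu=3$. Choose $\mu\in(0,3)$ with $|y|=R(t_0)$.

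For $x\in\overline\Omega$, condition (2) reads $12\,n\cdot x\le|x|^2$, so $2\mu\,n\cdot x\le\frac12|x|^2$. By (5),
$$
|x-y|^2=R(t_0)^2+2\alpha\,p\cdot x-2\mu\,n\cdot x+|x|^2\ \ge\ R\big(t_0+\varphi(x)\big)^2 .
$$
Thus $|x-y|\ge R(t_0+\varphi(x))\ge1$. Applying $w$ gives
$$
w(|x-y|)\ge t_0+\varphi(x)=w(|y|)+\varphi(x).\qquad ∎
$$

## 4. Minimizers with a Lipschitz constraint

Let $U$ be bounded and open, and put $J(u)=\int_Uf(\nabla u)\,dx$. A *$k$-minimizer in $U$* is a $k$-Lipschitz function on $\overline U$ that minimizes $J$ among the $k$-Lipschitz functions with the same values on $\partial U$. We use the standard fact that two Lipschitz functions have equal gradients almost everywhere on the set where they agree.

**Lemma 2** (classical).

1. *Every $k$-Lipschitz function on $\overline U$ agrees on $\partial U$ with some $k$-minimizer.*
2. *A $k$-Lipschitz solution is a $k$-minimizer. A $k$-minimizer with Lipschitz constant less than $k$ is a solution.*
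3. *A $k$-minimizer in $U$ is a $k$-minimizer in every open $V\subset U$.*
4. *If $u,v$ are $k$-minimizers and $u\le v$ on $\partial U$, then $u\le v$ in $U$.*

*Proof.* 1. By Arzelà–Ascoli, a subsequence of a minimizing sequence converges uniformly, and hence weakly in $W^{1,2}(U)$. The convex functional $J$ is weakly lower semicontinuous.

2. Let $u$ be a solution, and let $\eta$ be Lipschitz and zero on $\partial U$. Then $\eta\in W_0^{1,1}(U)$ and $\nabla f(\nabla u)$ is bounded, so $\eta$ is a valid test function. By convexity,
$$
J(u+\eta)\ge J(u)+\int_U\nabla f(\nabla u)\cdot\nabla\eta\,dx=J(u).
$$
Conversely, let $u$ be a $k$-minimizer with $\operatorname{Lip}u<k$, and let $\eta\in C_c^\infty(U)$. Then $u+s\eta$ is a competitor for small $|s|$. Differentiate $J(u+s\eta)$ at $s=0$.

3. Extend a competitor for $u$ in $V$ by $u$ on $\overline U\setminus V$. The extension is $k$-Lipschitz, because a segment from $V$ to $\overline U\setminus V$ meets $\partial V$, where the two functions agree. So it is a competitor in $U$.

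4. Let $m=(u+v)/2$ and $E=\{u>v\}$. The functions $\min(u,m)$ and $\max(v,m)$ are competitors for $u$ and $v$ respectively. Hence
$$
\int_Ef(\nabla u)\,dx\le\int_Ef(\nabla m)\,dx,\qquad \int_Ef(\nabla v)\,dx\le\int_Ef(\nabla m)\,dx .
$$
Adding these and using strict convexity gives $\nabla u=\nabla v$ a.e. in $E$. So $(u-v)^+$ has zero gradient and zero boundary values, and therefore vanishes. ∎

Taking $k$ large in parts 2 and 4, we see that **any two solutions obey the comparison principle**. In particular, (P) has at most one solution.

## 5. Proof of Theorem B

**(a) ⇒ (b).** The annulus with $\varphi=M(|x|^2-1)/3$ is an admissible pair.

**(b) ⇒ (c).** Suppose that (c) fails, so that $H<\infty$ by (4). Let $u$ be the solution given by (b) for $M=H$. For each $c\in(0,\ell)$ we have $w_c(|x|)\le u(x)$ on both boundary spheres. By comparison, and since $u=0$ on $|x|=1$,
$$
w_c(|x|)\le u(x)\le(|x|-1)\operatorname{Lip}u\qquad(1<|x|<2).
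$$
Divide by $|x|-1$ and let $|x|\downarrow1$. This gives $G(c)\le\operatorname{Lip}u$ for all $c<\ell$, which is impossible because $G$ is unbounded.

**(c) ⇒ (a).** Only existence remains to be proved. The dilation $u\mapsto\lambda u(\cdot/\lambda)$ preserves solutions. It also preserves admissibility, with new constants $\lambda r$ and $K\max\{\lambda,1/\lambda\}$. So we may assume $r=6$.

By (4), choose $c$ with $w_c(2)\ge42K$, and put $L=G(c)$. Fix $k>\max\{L,\operatorname{Lip}\varphi\}$, and let $u$ be a $k$-minimizer in $\Omega$ with $u=\varphi$ on $\partial\Omega$. By Lemma 2(2), it suffices to show that $u$ is $L$-Lipschitz.

Given $z\in\partial\Omega$, take $y$ from Lemma 1 with $w=w_c$. By Section 2,
$$
v(x)=\varphi(z)+w_c(|x-y|)-w_c(|z-y|)
$$
is an $L$-Lipschitz solution in $\Omega$, and hence a $k$-minimizer. By Lemma 1, $v\ge u$ on $\partial\Omega$. Since $v(z)=u(z)$, Lemma 2(4) gives $u(x)\le v(x)\le u(z)+L|x-z|$. The same argument applies to $-u$ and $-\varphi$, because $f$ is even. Thus
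$$
|u(x)-u(z)|\le L|x-z|\qquad(x\in\overline\Omega,\ z\in\partial\Omega). \tag{6}
$$

Now let $x_1,x_2\in\Omega$. Put $e=x_2-x_1$ and $U=\Omega\cap(\Omega-e)$. By Lemma 2(3) and translation invariance, $u(\cdot+e)$ and $u+L|e|$ are $k$-minimizers in $U$. If $x\in\partial U$, then $x$ and $x+e$ lie in $\overline\Omega$, and at least one of them lies on $\partial\Omega$. So (6) gives
$$
u(x+e)\le u(x)+L|e|\qquad\text{on }\partial U .
$$
By Lemma 2(4), this holds throughout $U$. At $x=x_1$ it reads $u(x_2)-u(x_1)\le L|x_2-x_1|$. Hence $u$ is $L$-Lipschitz. ∎

## 6. Remarks

1. **Minimality.** The inequality in the proof of Lemma 2(2) holds for every $\eta\in W_0^{1,1}(\Omega)$. So the solution minimizes $\int_\Omega F(|\nabla u|)\,dx$ in $\varphi+W_0^{1,1}(\Omega)$. By strict convexity it is the only minimizer.

2. **An explicit bound.** When $r=6$, the proof shows that $\operatorname{Lip}u$ is at most the Lipschitz constant of the radial solution on $\{1<|x|<2\}$ with boundary values $0$ and $42K$.

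3. **Theorem B is stronger even for linear growth.** Let $F(0)=F'(0)=0$ and $F''(t)=\sin^2t/(1+t)^2$. Then $F$ is smooth, strictly convex and of linear growth, and $\int_1^\infty tF''(t)\,dt=\infty$. So (a) holds. Since $F''$ vanishes at every multiple of $\pi$, neither [1] nor [5] applies.
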